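# A short proof that $k$-dimensional Weisfeiler–Leman needs $\Omega(n^{k/2})$ rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grohe, Lichter, Neuen and Schweitzer proved that the $k$-dimensional Weisfeiler–Leman algorithm can need $\Omega(n^{k/2})$ rounds on $n$-vertex graphs. We give a short, self-contained proof. It consists of a parity count, two elementary lemmas about rings of squares on a glued cylinder, and one induction on the definition of the algorithm. The proof is uniform in $k\ge2$, and it improves the original bound on the size of the graphs by a factor of order $k$.

## 1. Introduction

Let $k\ge2$. The algorithm $k$-WL assigns values $\chi_0,\chi_1,\dots$ to the $k$-tuples of vertices of a vertex-coloured graph $G$. The value $\chi_0(\bar u)$ records the colours of the entries of $\bar u$, and which entries are equal or adjacent. Then

$$
\chi_{r+1}(\bar u)=\Big(\chi_r(\bar u),\ \big\{\!\!\big\{\,\big(\chi_r(\bar u[w/j])\big)_{j}\ :\ w\in V(G)\,\big\}\!\!\big\}\Big),\tag{1}
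$$

where $j$ ranges over the $k$ positions and $\bar u[w/j]$ is $\bar u$ with entry $j$ replaced by $w$.

The *iteration number* on $G$ is the least $r$ for which $\chi_r$ and $\chi_{r+1}$ induce the same partition of $V(G)^k$. Graphs $G,H$ are *distinguished after $r$ rounds* if the multisets of $\chi_r$-values on $V(G)^k$ and $V(H)^k$ differ.

### Previous results

Fürer [5] proved an $\Omega(n)$ lower bound on the iteration number, using the construction of Cai, Fürer and Immerman (CFI) [3]. For relational structures of higher arity, Berkholz and Nordström [2] proved $n^{\Omega(k/\log k)}$, and Grohe, Lichter and Neuen [6] proved $n^{\Omega(k)}$.

Grohe, Lichter, Neuen and Schweitzer [7] proved $\Omega(n^{k/2})$ for graphs, which is still the best known lower bound. More precisely, for $n\ge C(k\log k)^2$ they constructed pairs of graphs with $O(k^2n)$ vertices that $k$-WL distinguishes, but only after at least $n^{k/2}$ rounds. The best upper bound for fixed $k$ is $O(n^{k-1})$, due to Döring and Neuen [4].

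The proof in [7] introduces compressed and precompressed CFI graphs and transfers a pebble game between them. It reduces this game to a compressed Cops and Robber game, which it analyses using an auxiliary torus and four kinds of separators.

De Rezende, Fleming, Janett, Nordström and Pang [10] formulated the compression for linear systems. By refining the Cops and Robber analysis, they obtained lower bounds that survive an increase of the dimension. We do not reprove that extension. Lichter and Vinall-Smeeth [8] apply the compression to homomorphism counts.

### What is new

We give a simpler proof of the theorem of [7], in the following explicit form. Indices $i,j$ are taken modulo $k$ throughout.

**Theorem 1.** *Let $k\ge2$, and let $p_0,\dots,p_{k-1}\ge3$ be pairwise coprime integers. Put $P=\prod_i p_i$ and $R=\lfloor P/2\rfloor$. There are vertex-coloured graphs $G,H$ with*

$$
|V(G)|=|V(H)|\le 40\sum_i p_ip_{i+1}+16k(k+2)
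$$

*that $k$-WL distinguishes, but not within $R$ rounds. The iteration number on $G$ is at least $R$.*

**Corollary 2.** *There is an absolute constant $C$ such that, for all $k\ge2$ and $n\ge C(k\log k)^2$, there are two graphs of equal order at most $656\,kn$ that $k$-WL distinguishes, but not within $n^{k/2}$ rounds. For every fixed $k\geq 2$, the maximum iteration number of $k$-WL on $n$-vertex graphs is $\Omega(n^{k/2})$.*

As in [7], the graphs are coloured. A remark at the end removes the colours.

The simplification comes from three changes.

1. We glue the *corners* of the squares of a cylinder, rather than the gadgets. Every cut in the glued graph preserves all parities automatically, so no theory of compressible twistings is needed.
2. We use a single kind of obstruction, called a necklace. Its moves lift to the unglued cylinder by a short argument modulo $5$. This replaces the separator analysis. It also replaces the factor $2k+2$ in the periods of [7] by $5$, which gives the smaller graphs.
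3. The invariant is simply the number of moves from a necklace to an end of the cylinder. We check it directly against (1), so no games are needed.

Several ideas come from [7]: the cylinder with row periods proportional to $p_ip_{i+1}$, the unglued ends, and the plan of hiding the inconsistency at one end. The two moves in Lemma 5 are dual forms of their straight and zigzag paths. We encode equations as graphs by the variant of the CFI construction used in [1].

Squares with potentials on their corners, rings of squares, and a sweep like that in Lemma 3 also appear in [9]. There they serve a reduction to stable $k$-WL equivalence, which gives running-time lower bounds.

The proof of Theorem 1 uses no outside result. Corollary 2 also uses the prime number theorem.

## 2. The construction

We place an inconsistent system of parity equations on the squares of a cylinder of circumference $k$ and length about $2P$. The middle of the cylinder is glued to itself, so that few distinct squares remain.

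Put $K=k+2$, $T=2P+2K$ and $m_i=5p_ip_{i+1}$. Note that $P\ge3^k\ge2K$.

**Points.** Take the pairs $(i,t)$ with $i\in\mathbb Z_k$ and $t\in\{0,\dots,T\}$. Identify $(i,s)$ with $(i,t)$ whenever

$$
K\le s,t\le T-K\qquad\text{and}\qquad s\equiv t\pmod{5p_i}.
$$

The class $\langle i,t\rangle$ of $(i,t)$ is a *point on line $i$*.

**Arcs and cells.** The *arcs* are the ordered pairs of points

$$
x_i(t)=\big(\langle i,t\rangle,\langle i+1,t\rangle\big)\quad(0\le t\le T),\qquad
y_i(t)=\big(\langle i,t-1\rangle,\langle i,t\rangle\big)\quad(1\le t\le T).
$$

For $1\le t\le T$, the *cell in row $i$ and column $t$* is the set

$$
Q_i(t)=\{x_i(t-1),\ x_i(t),\ y_i(t),\ y_{i+1}(t)\}.
$$

Ignoring directions, it is a $4$-cycle with two *corners* on line $i$ and two on line $i+1$:

```
   <i,t-1> ------ y_i(t) ------> <i,t>        line i
      |                            |
   x_i(t-1)       Q_i(t)         x_i(t)
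      v                            v
  <i+1,t-1> --- y_{i+1}(t) ---> <i+1,t>       line i+1
```

Columns $1,\dots,K$ form the *left end*, and columns $T-K+1,\dots,T$ form the *right end*. Because of the gluing, one cell may lie in several columns. We record three immediate facts.

- The cell $Q_i(t)$ determines $i$. It also determines $t$ modulo $5p_i$ and modulo $5p_{i+1}$, hence modulo $m_i$.
- Outside the ends, $Q_i(t)$ depends only on $i$ and $t\bmod m_i$. So there are at most $\sum_i m_i+2kK$ cells.
- If $c$ is an end column, then $y_i(c)$ has an unglued endpoint, and $y_i(c)\ne y_i(t)$ for $t\ne c$. So $y_i(c)$ belongs only to $Q_{i-1}(c)$ and $Q_i(c)$, and a cell in an end column lies in no other column.

**The graphs.** An *assignment* on a set of arcs is a map from that set to $\mathbb F_2$. We always require it to vanish on the *boundary arcs* $x_i(0)$ and $x_i(T)$. The *parity* of a cell is the sum of the values of its four arcs. Put $b(Q_0(1))=1$, and $b(Q)=0$ for every other cell $Q$.

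The vertices of $G$ are the pairs $(Q,\alpha)$, where $Q$ is a cell and $\alpha$ is an assignment on $Q$ of parity $0$. The vertices of $H$ are defined in the same way, with parity $b(Q)$. In both graphs, $(Q,\alpha)$ has colour $Q$, and two vertices are adjacent exactly when their assignments disagree on some common arc.

Each colour class has the same size in $G$ as in $H$, namely $4$ or $8$. This gives the size bound in Theorem 1.

**Shifts.** Let $\sigma$ be an assignment on all arcs. It *violates* $Q$ if it gives $Q$ a parity different from $b(Q)$. Write $(Q,\alpha)+\sigma=(Q,\alpha+\sigma|_Q)$, and extend this notation entrywise to tuples. Adding $\sigma$ preserves agreement and disagreement on every arc. Hence:

> **(S)** The map $u\mapsto u+\sigma$ is a colour-preserving isomorphism between the subgraphs of $G$ and $H$ induced by the colour classes of the cells that $\sigma$ does not violate.

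## 3. The graphs are distinguished

**Lemma 3.** *$k$-WL distinguishes $G$ and $H$.*

*Proof.* Suppose not. For $\bar u\in V(G)^k$ and $\bar v\in V(H)^k$, write $\bar u\sim\bar v$ if $\chi_r(\bar u)=\chi_r(\bar v)$ for all $r$. By finiteness, equality for one fixed, sufficiently large $r$ already implies $\bar u\sim\bar v$. So every $\bar u$ has a partner $\bar v$. Moreover, by (1), if $\bar u\sim\bar v$ and $w\in V(G)$, then some $w'\in V(H)$ satisfies

$$
\bar u[w/j]\sim\bar v[w'/j]\quad\text{for all }j.\tag{2}
$$

Let $o_i(t)=(Q_i(t),0)\in V(G)$. No two of these vertices are adjacent. Put $\bar u_t=(o_i(t))_{i\in\mathbb Z_k}$, and choose a partner $\bar v_1$ of $\bar u_1$.

Given $\bar u_t\sim\bar v_t$, replace $o_i(t)$ by $o_i(t+1)$ for one $i$ at a time, using (2) with $j=i$. This produces $\bar u_{t+1}\sim\bar v_{t+1}$. At each replacement, (2) with some $j\ne i$ shows that the old and new $i$-th entries in $H$ are nonadjacent. They therefore agree on $x_i(t)$.

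Write $\bar v_t=\big((Q_i(t),\alpha_{i,t})\big)_i$, and put

$$
\lambda_t=\sum_i\alpha_{i,t}(x_i(t-1)),\qquad \rho_t=\sum_i\alpha_{i,t}(x_i(t)).
$$

We have just shown that $\rho_t=\lambda_{t+1}$. The entries of $\bar v_t$ are pairwise nonadjacent, so the $y$-arcs cancel when we add their parities. Thus $\lambda_t+\rho_t$ equals $1$ for $t=1$ and $0$ for $t>1$. Summing over $t$ gives $\lambda_1+\rho_T=1$. But assignments vanish on boundary arcs, so $\lambda_1=\rho_T=0$, a contradiction. ∎

## 4. Necklaces

A *necklace* is a set of $k$ cells, one in each row, such that for every $i$ the cells in rows $i-1$ and $i$ share a corner on line $i$. A *step* turns a necklace into another necklace by replacing one cell. Steps are reversible. Two necklaces contained in a set of at most $k+1$ cells are at most one step apart.

A necklace *lies in* an end if all its cells do. We first show that, despite the gluing, the two ends are far apart for necklaces.

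**Lemma 4.** *Going from a necklace in the left end to a necklace in the right end takes more than $P$ steps.*

*Proof.* A *lift* of a necklace $\{Q_i(s_i):i\in\mathbb Z_k\}$ is a tuple of integers $(t_i)$ with

$$
t_i\equiv s_i\pmod{m_i}\qquad\text{and}\qquad|t_i-t_{i-1}|\le1\qquad\text{for all }i\in\mathbb Z_k.
$$

No two corners within one end are glued to each other. So the column numbers of a necklace in an end form a lift of it.

*Steps can be lifted.* Suppose a necklace has a lift $(t_i)$, and a step replaces its cell in row $i$ by $Q_i(s)$. The new cell shares a corner on line $i$ with the cell in row $i-1$, and a corner on line $i+1$ with the cell in row $i+1$. So there are integers $a,a'$ with

$$
a\equiv s\pmod{5p_i},\quad|a-t_{i-1}|\le1,\qquad
a'\equiv s\pmod{5p_{i+1}},\quad|a'-t_{i+1}|\le1.
$$

Both $a$ and $a'$ are within $2$ of $t_i$, and they are congruent modulo $5$. Hence $a=a'$, and $a\equiv s\pmod{m_i}$. Replacing $t_i$ by $a$ gives a lift of the new necklace, and it changes that coordinate by at most $2$.

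*Lifts are unique modulo $5P$.* Let $(t_i)$ and $(t_i')$ be lifts of the same necklace. The numbers $t_i-t_i'$ are multiples of $5$, and consecutive ones differ by at most $2$. So they are all equal. Their common value is divisible by every $5p_i$, hence by $5P$.

Now suppose that $D$ steps lead from a necklace in the left end to one in the right end. Let $\ell$ and $\ell'$ be the columns of their cells in row $0$. Since $T=2P+2K$ and $2K\le P$, we have $2P<\ell'-\ell<3P$.

Lifting the steps gives a lift $(t_i)$ of the last necklace with $|t_0-\ell|\le2D$. By uniqueness, $t_0-\ell\equiv\ell'-\ell\pmod{5P}$. This forces $|t_0-\ell|>2P$, so $D>P$. ∎

For an end $E$ and a necklace $W$, let $d_E(W)$ be the least number of steps from $W$ to a necklace in $E$, or $\infty$ if none can be reached. If a set $W$ of cells is not a necklace, put $d_E(W)=\infty$. Lemma 4 has the following consequence.

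> **(F)** For every set $X$ of at most $k+1$ cells, there is an end $E$ such that $d_E(W)\ge R$ for all $W\subseteq X$.

Indeed, otherwise $X$ contains a necklace within $R-1$ steps of the left end and a necklace within $R-1$ steps of the right end. These two are at most one step apart. So the ends are joined by at most $2R-1<P$ steps, contradicting Lemma 4.

Next we show that only a necklace can stop a violation from moving. A column is *free for* a set $W$ of cells if no cell of $W$ lies in it. For an end column $c$, a *$c$-assignment* is an assignment on all arcs that violates exactly one cell, with that cell in column $c$.

**Lemma 5.** *Let $W$ be a set of at most $k$ cells, and let $c,c'$ be end columns that are free for $W$. Suppose that $W$ is not a necklace all of whose cells lie strictly between columns $c$ and $c'$. Then every $c$-assignment agrees with some $c'$-assignment on all arcs of the cells in $W$.*

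*Proof.* We may assume $c\ne c'$. Since $|W|\le k$, the hypothesis gives a row $j$ for which one of the following holds.

- **(i)** No cell of $W$ in row $j$ lies strictly between $c$ and $c'$.
- **(ii)** $W$ has exactly one cell in each row, all strictly between $c$ and $c'$, and its cells in rows $j-1$ and $j$ share no corner on line $j$.

Take a $c$-assignment. Flipping the value of $y_i(c)$ changes only the parities of $Q_{i-1}(c)$ and $Q_i(c)$, and touches no cell of $W$. By such flips, move the violation around column $c$ to $Q_j(c)$.

Now flip all arcs in the set

$$
A=\{x_j(t):\min(c,c')\le t<\max(c,c')\}.
$$

This range of $t$ contains either all or none of the glued range $K,\dots,T-K$. So $x_j(t)\notin A$ for $t$ outside the range, and in particular $A$ contains no boundary arc. It follows that $A$ contains one arc of $Q_j(c)$, one arc of $Q_j(c')$, both $x$-arcs of every cell of row $j$ strictly between them, and no arc of any other cell. The result is therefore a $c'$-assignment. In case (i), no cell of $W$ has been touched, and we are done.

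In case (ii), the only arcs of $W$ that have changed are the two $x$-arcs of its cell $Q$ in row $j$. Let $S$ consist of the two corners of $Q$ on line $j$, and flip every arc with exactly one endpoint in $S$. None of these is a boundary arc, because $Q$ lies strictly between $c$ and $c'$. No parity changes, because a cycle crosses a cut an even number of times.

Within $Q$, this flips exactly the two $x$-arcs, restoring their values. The other cells of $W$ have no corner in $S$, so they are untouched. ∎

## 5. The lower bound

**Lemma 6.** *Let $0\le r\le R$, let $\bar u\in V(G)^k$, and let $W$ be the set of colours of the entries of $\bar u$. Let $E$ be an end with $d_E(W)\ge r$, let $c$ be a column of $E$ that is free for $W$, and let $\sigma$ be a $c$-assignment. Then $\bar u$ in $G$ and $\bar u+\sigma$ in $H$ have the same $\chi_r$-value.*

*Proof.* We use induction on $r$. The case $r=0$ follows from (S).

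Let $r\ge1$. Fix a cell $Q$ and put $X=W\cup\{Q\}$. Choose an end $E'$ such that $d_{E'}(W')\ge r-1$ for all $W'\subseteq X$, as follows.

- If $W$ is a necklace, take $E'=E$. This works because every necklace in $X$ is at most one step from $W$.
- Otherwise, take the end given by (F).

Since $E'$ has $k+2$ columns, one of them, say $c'$, is free for $X$.

Lemma 5 applies to $W,c,c'$. Indeed, if $W$ is a necklace, then $c$ and $c'$ both belong to $E$, while $W$ does not lie in $E$ because $d_E(W)\ge1$. We obtain a $c'$-assignment $\sigma_Q$ with $\bar u+\sigma_Q=\bar u+\sigma$.

Do this for every $Q$, and define $h(w)=w+\sigma_Q$ for each vertex $w$ of colour $Q$. As $\sigma_Q$ does not violate $Q$, the map $h$ is a bijection $V(G)\to V(H)$. For $w$ of colour $Q$ and every position $j$, the induction hypothesis applied with $E',c',\sigma_Q$ gives

$$
\chi_{r-1}(\bar u[w/j])=\chi_{r-1}\big(\bar u[w/j]+\sigma_Q\big)=\chi_{r-1}\big((\bar u+\sigma)[h(w)/j]\big).
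$$

Applied with $E,c,\sigma$, it gives $\chi_{r-1}(\bar u)=\chi_{r-1}(\bar u+\sigma)$. By (1), $\chi_r(\bar u)=\chi_r(\bar u+\sigma)$. ∎

**Proof of Theorem 1.** The size bound was checked in Section 2, and the graphs are distinguished by Lemma 3.

Fix a $k$-tuple of cells, and let $W$ be its set of entries. By (F), some end $E$ has $d_E(W)\ge R$. Choose a column $c$ of $E$ that is free for $W$. The zero assignment is a $1$-assignment, so Lemma 5, applied to the empty set of cells, provides a $c$-assignment $\sigma$.

By (S), the map $\bar u\mapsto\bar u+\sigma$ is a bijection between the tuples of $G$ and of $H$ that have the fixed tuple of colours. By Lemma 6, it preserves $\chi_R$. This holds for every tuple of colours, so $G$ and $H$ are not distinguished within $R$ rounds.

Finally, suppose the iteration number on $G$ is $r<R$. Then $\chi_{r+1}=\varphi\circ\chi_r$ on $G$, for some function $\varphi$. Every $\chi_{r+1}$-value of $H$ also occurs in $G$, and its first component is the $\chi_r$-value. So the same identity holds on $H$. By (1) and induction, every later $\chi_s$ is then one and the same function of $\chi_r$ on both graphs. The graphs are therefore never distinguished, contradicting Lemma 3. ∎

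**Proof of Corollary 2.** By the prime number theorem, the interval $(2\sqrt n,4\sqrt n]$ contains $\Omega(\sqrt n/\log n)$ primes. If $C$ is large enough and $n\ge C(k\log k)^2$, it therefore contains $k$ distinct odd primes $p_i$, and also $n\ge k+2$. Theorem 1 gives graphs of order at most

$$
40k\cdot16n+16k(k+2)\le656\,kn,
$$

with $R\ge\lfloor2^{k-1}n^{k/2}\rfloor\ge n^{k/2}$.

For fixed $k$ and large $N$, take $n=\lfloor N/(656k)\rfloor$. This gives iteration number $\Omega(N^{k/2})$ on a graph with at most $N$ vertices. The order can be made exactly $N$ by adding isolated vertices, as in the following remark. ∎

**Remark (padding and removing colours).** Add the same new vertices to $G$ and $H$, with the same edges among them, and join each new vertex to the same union of old colour classes in both graphs. The lower-bound proof is unchanged: let all shifts and the bijections $h$ fix the new vertices, and ignore new vertices when forming $W$. In particular, we may add isolated vertices of a new colour.

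To remove the colours, add a path $z_1,\dots,z_q$ with one vertex for each cell, and join each path vertex to the colour class of its cell. Attach one leaf to every path vertex, and a second leaf to $z_1$. This at most doubles the order.

Now erase all colours, which cannot make the graphs distinguishable sooner. The leaves are the only vertices of degree one, since the old colour classes are cliques of size at least four. So refinement identifies the leaves, then the path, then $z_1,z_2,\dots$ in turn, and hence the old colour classes. The proof of Lemma 3 therefore still applies, and the results hold for simple uncoloured graphs with the size bounds doubled.
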